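\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\vis}{\operatorname{vis}}
\newcommand{\tc}{\operatorname{tc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\title[Vision Numbers and Free Boundary Minimal Surfaces]
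{Vision Numbers of Minimal Surface Boundaries and Free Boundary Minimal Surfaces in the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The vision number of a link in $\RR^3$ is the supremum of the densities of the cones over it.
We prove that if the link bounds an orientable minimal surface other than a union of disks, then
the unit ball contains a non-flat, embedded, free boundary minimal surface whose area is at most
$\pi$ times the vision number. That surface has genus zero and Morse index four.

It follows that every orientable minimal surface whose boundary has vision number less than $\pi/2$
is a union of disks, whatever the total curvature of the boundary.
The critical catenoid shows that $\pi/2$ cannot be replaced by a number greater than $1.667\dots$.
If, as expected, the critical catenoid has the least area among non-flat free boundary minimal surfaces,
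then our theorem gives exactly that optimal constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose $\Gamma\subset\RR^3$ is a link, that is, a finite union of disjoint, smooth, simple closed curves.
Let $L(x)$ be the length, counting multiplicity, of the radial projection of $\Gamma\setminus\{x\}$
to the unit sphere about $x$. Following White~\cite{white}, we call
\[
   \vis(\Gamma)=\frac1{2\pi}\sup_{x\notin\Gamma}L(x)
\]
the {\bf vision number} of $\Gamma$.
By work of Ekholm, White, and Wienholtz~\cite{EWW}, the total curvature $\tc(\Gamma)$ is at least $2\pi\vis(\Gamma)$,
and if $\vis(\Gamma)<2$, then all minimal surfaces bounded by $\Gamma$ are smoothly embedded.

(Minimal surfaces in this paper are compact, and are not assumed to be connected.
Unless we say that they are embedded, they may have branch points and self-intersections.)

We are concerned with the topology of such surfaces. There are two natural questions:
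\begin{enumerate}
\item How small can the total curvature of a simple closed curve be, if the curve bounds an orientable minimal
 surface other than a disk?
\item How small can the vision number of a link be, if the link bounds an orientable minimal surface other than
 a union of disks?
\end{enumerate}
Call the two infima $\kappa'$ and $\Theta$. Thus $\kappa'\ge 2\pi\Theta$.

Using mean curvature flow, White~\cite{white} proved that $\kappa'>2\pi\sigma_1$, where $\sigma_1=1.520\dots$ is the entropy
of a cylinder. The vision number enters his proof as a bound on entropy. However, the proof first
replaces the curve by another one, using a deformation that controls only the total curvature, so it gives no
bound on $\Theta$. A bound on vision number is a much weaker hypothesis than a bound on total curvature.
For instance, every link with two or more components has total curvature at least $4\pi$.

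In this paper, we reduce the second question to a question about free boundary minimal surfaces in the unit ball.
We show (Theorem~\ref{vision-theorem}) that \emph{if $\Gamma$ bounds an orientable minimal surface that is not a union of disks,
then there is a non-flat, embedded, free boundary minimal surface $\Sigma$ in the unit ball, of genus $0$ and index $4$, such that}
\begin{equation}\label{main-inequality}
     \area(\Sigma)\le \pi\vis(\Gamma).
\end{equation}
The two sides of~\eqref{main-inequality} are equal when $\Sigma$ is the critical catenoid and $\Gamma$ is its boundary
(Proposition~\ref{catenoid-proposition}). We deduce (Corollaries~\ref{pi-over-two} and~\ref{dichotomy}) that
\[
    1.570\ldots=\frac\pi2\le\Theta\le\frac2{t_0}=1.667\dots,
\]
where $t_0\tanh t_0=1$. In particular, $\kappa'\ge\pi^2$.

The critical catenoid is the only embedded free boundary minimal annulus of index $4$, by work of Devyver~\cite{devyver}
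and Tran~\cite{tran}. (Parise--Zhu~\cite{PZ} and, independently, Chodosh--Gianocca have removed the assumption on the index.)
Hence $\Theta=2/t_0$ unless some surface of genus $0$ and index $4$ with three or more boundary components has less area than the
critical catenoid. It is expected that no non-flat free boundary minimal surface has less area than the critical catenoid;
see~\cite{genus-one} for that problem. We do not prove that here, so the value $\Theta=2/t_0$ is conditional.
Nor do we settle the conjecture~\cite{EWW,white} that $\kappa'=4\pi$.

The proof is by min-max, and its plan comes from the proof of the Willmore conjecture by Marques and Neves~\cite{MN}: one associates
to a surface a family with controlled area, and one detects the topology of the surface by a degree on the boundary of the family.
Here the family consists of the pieces, in all balls $\BB(x,r)$, of the surface together with its exterior cone from $x$.
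Exterior cones, and the area bound for them, are due to Gromov~\cite{gromov} and to Ekholm--White--Wienholtz~\cite{EWW}.
Other multiparameter families in the ball have been used by Chu~\cite{chu} and by Ko--Shao~\cite{KS} to produce free boundary
minimal surfaces.

Our family fails to become flat at the edge of its parameter space in two places. As $r\to\infty$, it tends to the cones over $\Gamma$.
We deal with that by joining it to the family made from a second minimal surface with the same boundary.
As $x$ tends to $\Gamma$, it acquires an extra half-plane. We deal with that by a deformation theorem
(Theorem~\ref{deformation-theorem}), which is where orientability is essential.

\section{Basic Properties of Exterior Cones}

Let $\BB=\BB(0,1)$ be the open unit ball. By a {\bf chain} we mean a $2$-dimensional, integer multiplicity, rectifiable current
of finite mass in $\BB$. Boundaries are taken in $\BB$, and a {\bf cycle} is a chain with no boundary.
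Each cycle is $\partial[f]$ for an integer-valued function $f\in BV(\BB)$, unique up to adding an integer.
All of our families of chains have bounded mass, and continuity refers to weak convergence.
By the compactness theorem for $BV$, the cycles with a given mass bound form a compact metrizable space, in which weak convergence
is the same as $L^1$ convergence of the functions $f$ modulo constants.

Let $M$ be an oriented minimal surface with boundary $\Gamma$, and let $\tau$ be the unit tangent vector to $\Gamma$.
For $x\in\RR^3$, let $E_x$ be the exterior cone, parametrized by
\[
    (y,t)\in\Gamma\times[1,\infty)\mapsto x+t(y-x)
\]
and oriented so that its edge $\{t=1\}$ is $-\Gamma$. Areas are counted with multiplicity. Note that
\[
    L(x)=\int_\Gamma\frac{|(y-x)\times\tau|}{|y-x|^2}\,ds.
\]

\begin{lemma}[\cite{gromov,EWW}]\label{monotonicity-lemma}
For every $x\in\RR^3$ and $r>0$,
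\[
   \area(M\cap\BB(x,r))+\area(E_x\cap\BB(x,r))\le \tfrac12 L(x)\,r^2.
\]
\end{lemma}

\begin{proof}
We may assume that $x=0$. The divergence on $M$ of the vector field $y/\max(r,|y|)^2$ is $2/r^2$ inside $\BB(0,r)$ and is
nonnegative outside. Thus
\[
   \frac2{r^2}\area(M\cap\BB(0,r))\le\int_\Gamma\frac{|y\times\tau|}{\max(r,|y|)^2}\,ds.
\]
By direct integration,
\[
   \frac2{r^2}\area(E_0\cap\BB(0,r))=\int_\Gamma|y\times\tau|\left(\frac1{|y|^2}-\frac1{r^2}\right)^+ds.
\]
Now add.
\end{proof}

For $0<r<\infty$, let $S(x,r)$ be the chain obtained by applying $y\mapsto(y-x)/r$ to $M+E_x$ and restricting to $\BB$.
If $\xi(y)=(y-x)/|y-x|$, then the conical part of $S(x,r)$ is parametrized by
\begin{equation}\label{conical-part}
    (y,t)\mapsto t\,\xi(y),\qquad y\in\Gamma\setminus\{x\},\quad |y-x|/r\le t<1.
\end{equation}
We define $S(x,\infty)$ to be the cone given by~\eqref{conical-part} with $r=\infty$. It depends on $\Gamma$ but not on $M$.
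If $x\notin\Gamma$, then $S(x,r)$ is a cycle.

For $p\in\Gamma$, let $\ell_p$ be the diameter of $\BB$ with direction $\tau(p)$. If $e$ is a unit vector normal to $\Gamma$ at $p$,
let $H(p,e)$ be the half-disk
\[
    \{a\tau(p)+be: a\in\RR,\ b>0\}\cap\BB,
\]
oriented so that its boundary is $\ell_p$.

\begin{lemma}\label{continuity-lemma}
The chain $S(x,r)$ is a continuous function on $(\RR^3\setminus\Gamma)\times(0,\infty]$, and also on $\Gamma\times(0,\infty]$.
Suppose that $x_j=p_j+d_je_j$, where $d_j>0$ and $e_j$ is a unit normal to $\Gamma$ at $p_j$. If
$(p_j,e_j,d_j,r_j)\to(p,e,0,r)$ with $r\in(0,\infty]$, then
\[
    S(x_j,r_j)\to S(p,r)-H(p,-e)\qquad\text{and}\qquad L(x_j)\to L(p)+\pi.
\]
In particular, $\partial S(p,r)=\ell_p$ and $L(p)\le2\pi\vis(\Gamma)-\pi$.
\end{lemma}

\begin{proof}
The part of $S(x,r)$ that comes from $M$ is continuous, and its mass tends to $0$ as $r\to\infty$.
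The part of~\eqref{conical-part} over a portion of $\Gamma$ at positive distance from $x$ is also continuous.
So we need only consider a short arc near $x$.

Let $x=p+de$ with $0\le d\le\sigma$, where $\sigma$ is small. Let $\gamma$ be the arclength parametrization of $\Gamma$
with $\gamma(0)=p$. For $|s|\le\sigma$,
\begin{align*}
   (\gamma-x)\times\gamma'&=-d\,e\times\tau(p)+O(d|s|+s^2),\\
   |\gamma-x|^2&=(1+O(\sigma))(s^2+d^2),
\end{align*}
with constants depending only on $\Gamma$. Hence
\begin{equation}\label{speed}
    |(\xi\circ\gamma)'(s)|=(1+O(\sigma))\frac d{s^2+d^2}+O(1).
\end{equation}
The area of the part of~\eqref{conical-part} over an arc is at most half the length of the image of that arc under $\xi$.
If $d=0$, then the arc $|s|\le\sigma$ contributes $O(\sigma)$ by~\eqref{speed}. This gives continuity on $\Gamma\times(0,\infty]$.

Now consider the points $x_j$, and fix a large $K$. The curves $t\in[-K,K]\mapsto\xi(\gamma(d_jt))$ converge in $C^1$ to
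\[
     t\mapsto\frac{t\tau(p)-e}{\sqrt{1+t^2}},
\]
and the lower limit $|y-x_j|/r_j$ in~\eqref{conical-part} tends to $0$ on the corresponding arcs.
By~\eqref{speed}, the set $Kd_j\le|s|\le\sigma$ contributes $O(\sigma+1/K)$ to length and to area.
Let $j\to\infty$, and then let $K\to\infty$ and $\sigma\to0$.
\end{proof}

\begin{corollary}[\cite{EWW}]\label{embedded-corollary}
If $\vis(\Gamma)<2$, then $M$ is a smoothly embedded manifold-with-boundary.
\end{corollary}

\begin{proof}
By Lemmas~\ref{monotonicity-lemma} and~\ref{continuity-lemma}, the density of $M$ is less than $2$ off $\Gamma$ and less than $3/2$ on $\Gamma$.
At a branch point or point of self-intersection, the density would be at least $2$ or at least $3/2$, respectively.
\end{proof}

Let $U$ be the manifold-with-boundary obtained from $\RR^3$ by replacing each point $p\in\Gamma$ by the circle of pairs $(p,e)$,
where $e$ is a unit normal at $p$. Thus $(p,e,d)$ with $d\ge0$ are coordinates near $\partial U$. If we set
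\[
     S((p,e),r)=S(p,r)-H(p,-e),
\]
then, by the two lemmas, $S$ is a continuous family of cycles on $U\times(0,\infty]$, each with mass at most $\pi\vis(\Gamma)$.

We now describe $S(x,\eps)$ for small $\eps$, assuming that $M$ is smoothly embedded.
Extend $M$ slightly across $\Gamma$ to a smooth surface $\hat M$ with unit normal $\nu$.
Let $u$ be the signed distance in $\hat M$ to $\Gamma$, positive on $M\setminus\Gamma$.
Near $\Gamma$, let $\eta=\nabla u$, and extend $\tau$ so that $(\tau,\eta,\nu)$ is a positive orthonormal frame.
Write points in a tubular neighborhood of $\hat M$ as $x=q+h\nu(q)$ with $q\in\hat M$.

Define a cycle $P_\eps(x)$ as follows, with $u$, $\tau$, $\eta$, and $\nu$ evaluated at $q$.
If $u\ge\eps$, it is the portion in $\BB$ of the plane $\{y:y\cdot\nu=-h/\eps\}$.
If $u\le\eps$, let $c=-(u\eta+h\nu)/\eps$, and let $P_\eps(x)$ be the portion in $\BB$ of the difference of the half-planes
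\begin{equation}\label{two-halfplanes}
     \{c+a\tau+b\eta: b>0\}\qquad\text{and}\qquad\{c+a\tau+b\,c/|c|: b>0\},
\end{equation}
each oriented so that its edge has direction $\tau$. At $x=(p,e)\in\partial U$, we interpret $c/|c|$ as $-e$, so that
\[
     P_\eps(p,e)=H(p,\eta(p))-H(p,-e).
\]
The two definitions agree when $u=\eps$, and they give $0$ when $|h|\ge\eps$ or $u\le-\eps$.
Thus $P_\eps$ extends by $0$ to a continuous family on $U$.

\begin{lemma}\label{small-lemma}
Each $P_\eps(x)$ has mass at most $\pi$. As $\eps\to0$, the distance from $S(x,\eps)$ to $P_\eps(x)$ tends to $0$, and
$\mass S(x,\eps)\le\pi+o(1)$, uniformly for $x\in U$.
Also, $S(p,\eps)\to H(p,\eta(p))$ and $\mass S(p,\eps)\le\pi/2+o(1)$, uniformly for $p\in\Gamma$.
\end{lemma}

\begin{proof}
The first assertion is clear unless $u\le\eps$ and $|c|<1$. In that case, the second half-plane in~\eqref{two-halfplanes} meets $\BB$ in the smaller
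of the two pieces into which a unit disk is cut by a chord at distance $|c|$ from its center.
The first half-plane meets $\BB$ in a piece of a disk of radius at most $1$, cut off by a chord at distance at most $|c|$ from the center.
So its area is at most that of the larger piece, and the total is at most $\pi$.

For the remaining assertions, consider sequences $\eps_j\to0$ and $x_j$.
After passing to a subsequence, $(M-x_j)/\eps_j$ converges smoothly to a plane, a half-plane, or the empty set.
In $\BB$, that limit agrees with the limit of the plane or first half-plane in $P_{\eps_j}(x_j)$.
If $\dist(x_j,\Gamma)\ge\eps_j$, there is no conical part, and the second half-plane disappears in the limit.
Otherwise the conical part lies over a single arc of length $O(\eps_j)$. Use~\eqref{speed} with $\sigma=O(\eps_j)$ and argue
as in Lemma~\ref{continuity-lemma}. If $x_j\notin\Gamma$, we find that the conical part and its area have the same limits as the second half-plane
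and its area. If $x_j\in\Gamma$, the conical part has area $O(\eps_j)$.
\end{proof}

\section{A Deformation Theorem for Oriented Surfaces Bounded by a Diameter}

\begin{theorem}\label{deformation-theorem}
To each chain $S$ whose boundary is an oriented diameter $\ell$, one can assign chains $\Phi_t(S)$, $0\le t\le\infty$,
with boundary $\ell$, so that:
\begin{enumerate}[\upshape (1)]
\item\label{ends-item} $\Phi_\infty(S)=S$, and $\Phi_0(S)$ is a half-disk. If $S$ is a half-disk, then $\Phi_t(S)=S$ for all $t$.
\item\label{mass-item} $\mass\Phi_t(S)\le\mass S$.
\item\label{measure-item} The mass measure of $\Phi_t(S)$ is at most that of $S$ plus those of two half-disks.
\item\label{continuous-item} On chains of bounded mass, $\Phi_t(S)$ is a continuous function of $(t,\ell,S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta:\BB\setminus\ell\to\RR/2\pi\ZZ$ be the angle about $\ell$. Note that $\nabla\theta\in L^1(\BB)$.
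Let $\Gg$ be the set of real-valued functions $g\in BV(\BB)$ that are congruent to $\theta$ mod $2\pi$ almost everywhere.
The maximum and the minimum of two functions in $\Gg$ are again in $\Gg$.

For $a\in\RR$, let $g_a$ be the function in $\Gg$ with values in $(a-\pi,a+\pi)$. It jumps by $-2\pi$ across the half-disk
$H_a=\{\theta=a+\pi\}$. Every $g\in\Gg$ is $g_0+2\pi f$ with $f$ integer-valued, and we associate to $g$ the chain $S=H_0+\partial[f]$.
This identifies $\Gg/2\pi\ZZ$ with the set of chains bounded by $\ell$, and for chains of bounded mass it identifies
$L^1$ convergence with weak convergence. If $\nu_S$ and $\|S\|$ are the unit normal and the mass measure of $S$, then
\[
     Dg=\nabla\theta\,dy-2\pi\nu_S\|S\|.
\]
The two terms are mutually singular, so the mass of $S$ is
\[
     J(g):=\frac1{2\pi}\left(|Dg|(\BB)-\int_\BB|\nabla\theta|\right).
\]

\begin{claim}\label{truncation-claim}
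$J(\min(g,g_a))\le J(g)$ and $J(\max(g,g_a))\le J(g)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{truncation-claim}]
For almost every $r\in(0,1)$, the slice by $\partial\BB(0,r)$ of a chain bounded by $\ell$ joins two antipodal points, and so has length at least $\pi r$.
Thus $J\ge\pi/2=J(g_a)$ on all of $\Gg$. On the other hand, by submodularity of total variation,
\[
     J(\min(g,g_a))+J(\max(g,g_a))\le J(g)+J(g_a).
\]
The claim follows.
\end{proof}

Given $S$, choose a corresponding $g$, let $m$ be the average of $g$ over $\BB$, and let $\Phi_t(S)$ be the chain associated to
\[
      \max\bigl(g_{m-t},\,\min(g,g_{m+t})\bigr).
\]
For $t=\infty$, this is understood to be $g$. The chain $\Phi_t(S)$ does not depend on the choice of $g$, or on the half-plane from which $\theta$ is measured.

Assertion~\eqref{ends-item} holds because the average of $g_a$ is $a$. Assertion~\eqref{mass-item} follows from Claim~\ref{truncation-claim}.
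Assertion~\eqref{measure-item} follows by taking singular parts in the inequality $|D\max(g,g')|\le|Dg|+|Dg'|$ and in its analog for minima.

For fixed $\ell$, Assertion~\eqref{continuous-item} holds because $a\mapsto g_a$ is continuous in $L^1$, because truncation is $1$-Lipschitz in $L^1$ in each of its arguments,
and because the truncations of a fixed $g$ converge to $g$ as the two levels tend to $\pm\infty$.
The construction commutes with rotations of $\RR^3$, so it is continuous in $\ell$ as well.
\end{proof}

\begin{remark*}
The idea that an oriented surface bounded by a line determines a real-valued angle function comes from
Hardt and Simon~\cite{HS}. White~\cite[Theorem~1]{white} used it to show that orientable shrinkers bounded by a line are flat.
Theorem~\ref{deformation-theorem} plays the role here that White's theorem plays for mean curvature flow.
\end{remark*}

\section{An Existence Theorem for Free Boundary Minimal Surfaces}

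For a set $\Omega\subset\BB$, let $\Per(\Omega)$ be its perimeter in $\BB$, and let
\[
     F(\Omega)=\int_\Omega(1,y)\,dy-\int_{\BB\setminus\Omega}(1,y)\,dy\in\RR\times\RR^3.
\]
We write $F_0$ for the first component of $F$.
According to the relative isoperimetric inequality in the ball~\cite{BS},
\begin{equation}\label{isoperimetric}
 \text{if $F_0(\Omega)=0$, then $\Per(\Omega)\ge\pi$, with equality only for half-balls.}
\end{equation}

\begin{lemma}\label{gap-lemma}
There is a $\delta>0$ such that $\Per(\Omega)\ge\pi+3\delta$ whenever $F(\Omega)=0$.
\end{lemma}

\begin{proof}
By compactness and lower semicontinuity, the infimum of $\Per$ on $\{F=0\}$ is attained.
Since $F\ne0$ for half-balls, the infimum is greater than $\pi$ by~\eqref{isoperimetric}.
\end{proof}

We fix such a $\delta$. A cycle $T=\partial[f]$ determines the set $\Omega(T)=\{f\text{ is odd}\}$ up to taking the complement.
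The perimeter measure of $\Omega(T)$ is at most the mass measure of $T$.
Thus $T$ determines $F(\Omega(T))$ up to sign, and if $\mass T\le\pi+\delta$, then it determines a point
\[
     [F](T)\in\RP^3.
\]
That point depends continuously on $T$.

\begin{definition}\label{admissible-definition}
Let $X$ be a compact, oriented $4$-manifold with boundary (corners are allowed). A continuous family of cycles $z\in X\mapsto T(z)$
of bounded mass is {\bf admissible} if
\begin{enumerate}[\upshape (i)]
\item $\mass T(z)\le\pi+\delta$ for $z\in\partial X$, and
\item\label{concentration-item} the mass of $T(z)$ in $\BB(y,\sigma)$ tends to $0$ as $\sigma\to0$, uniformly in $y$ and $z$.
\end{enumerate}
The {\bf degree} of the family is the degree of $[F]\circ T:\partial X\to\RP^3$.
\end{definition}

\begin{theorem}\label{existence-theorem}
Suppose there is an admissible family of nonzero degree whose masses are all at most $A$, where $A<2\pi$.
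Then the unit ball contains a connected, non-flat, embedded, free boundary minimal surface with area at most $A$ and index at most $4$.
\end{theorem}

\begin{proof}
The results that we use from min-max theory are stated in Appendix~\ref{minmax-appendix}.

By attaching a collar to $X$, we can assume that the masses are at most $\pi+\delta$ in a neighborhood of $\partial X$.
Let $Y$ be the double cover of $X$ consisting of pairs $(z,\Omega)$, where $\Omega$ is one of the two sets determined by $T(z)$.
Thus we have an $L^1$-continuous family of sets $\Omega(\cdot)$ on $Y$.
Since $\partial Y\to\partial X$ and $\Ss^3\to\RP^3$ both have degree $2$, the map
\[
      F/|F|:\partial Y\to\Ss^3
\]
has the same nonzero degree as the family.

It follows that $F$ must vanish somewhere in any $L^1$-continuous family on $Y$ that is sufficiently $L^1$-close to $\Omega(\cdot)$ on $\partial Y$.
By Lemma~\ref{gap-lemma},
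\begin{equation}\label{width-bound}
   \text{every such family contains a set of perimeter at least $\pi+3\delta$.}
\end{equation}

By Theorem~\ref{interpolation}, there are $\mathbf F$-continuous families $\Omega_j$ on $Y$ that converge uniformly in $L^1$ to $\Omega$,
and whose perimeters are at most $A+o(1)$ on $Y$ and at most $\pi+\delta+o(1)$ on $\partial Y$.
Let $g_j$ be metrics as in Theorem~\ref{minmax} that converge smoothly to the Euclidean metric.
Let $\mathbf L_j$ be the width, for the metric $g_j$, of the $(Y,\partial Y)$-homotopy class of $\Omega_j$. By~\eqref{width-bound},
\[
       \pi+3\delta-o(1)\le\mathbf L_j\le A+o(1).
\]
So for large $j$, the width is greater than all the $g_j$-perimeters on $\partial Y$, and Theorem~\ref{minmax} gives a free boundary $g_j$-minimal surface
with area $\mathbf L_j$ and index at most $4$.

By Theorem~\ref{compactness}, a subsequence converges to an embedded free boundary minimal surface $\Sigma$ in the Euclidean ball,
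with index at most $4$ and with integer multiplicities. Its area, counting multiplicity, lies in $[\pi+3\delta,A]$.
Each component has area at least $\pi$ by~\cite[Theorem~5.4]{FS1}. Since $A<2\pi$, there is only one component, and it has multiplicity $1$.
Since its area is greater than $\pi$, it is not flat.
\end{proof}

\section{The Family Associated to a Pair of Minimal Surfaces}

\begin{theorem}\label{family-theorem}
Suppose that $M_+$ and $M_-$ are smoothly embedded, oriented minimal surfaces with the same oriented boundary $\Gamma$.
Then there is an admissible family whose masses are at most $\pi\vis(\Gamma)$ and whose degree is
\[
      \pm\bigl(\chi(M_+)-\chi(M_-)\bigr).
\]
\end{theorem}

(The surfaces $M_+$ and $M_-$ are allowed to intersect each other.)

\begin{proof}
We write $S_\pm$, $P_\eps^\pm$, and $\eta_\pm$ for the objects associated to $M_\pm$. Let $R$ be large and $\eps$ small.
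For $x\in U$ or $x\in\Gamma$, and for $\rho\in[-1,1]$, let
\[
   \hat S(x,\rho)=
   \begin{cases}
      S_+(x,\eps/\rho)&\text{if $\rho>0$},\\
      S_\pm(x,\infty)&\text{if $\rho=0$},\\
      S_-(x,\eps/|\rho|)&\text{if $\rho<0$}.
   \end{cases}
\]
This is continuous across $\rho=0$ because $S_+(x,\infty)=S_-(x,\infty)$.

Let $W$ be the compact $3$-manifold obtained from $\{x\in U:|x|\le R\}$ by attaching the collar $\partial U\times[0,\infty]$
along $\partial U\times\{\infty\}$. Let
\[
      X=W\times[-1,1].
\]
For $x\in U$ with $|x|\le R$, let $T(x,\rho)=\hat S(x,\rho)$. On the collar, let
\[
      T((p,e,t),\rho)=\Phi_t(\hat S(p,\rho))-H(p,-e).
\]
By Lemma~\ref{continuity-lemma} and Theorem~\ref{deformation-theorem}, $T$ is a continuous family of cycles on $X$.
We already know that the masses are at most $\pi\vis(\Gamma)$ off the collar. On the collar, they are at most
\[
     \tfrac12L(p)+\tfrac12\pi\le\pi\vis(\Gamma).
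\]

Consider the mass in a ball of radius $\sigma$. By Lemma~\ref{monotonicity-lemma}, a rescaled copy of $M_\pm$ contributes at most $\pi\vis(\Gamma)\sigma^2$.
By~\eqref{conical-part}, the conical part contributes at most $2\sigma L(x)$. Apart from these, there are at most three half-disks, by
Theorem~\ref{deformation-theorem}\eqref{measure-item}. Thus Definition~\ref{admissible-definition}\eqref{concentration-item} holds.

The boundary of $X$ consists of the {\bf outer face} $\{|x|=R\}$, the {\bf top and bottom faces} $\{\rho=\pm1\}$, and the {\bf inner face} $\{t=0\}$.
On the inner face,
\[
     T=H(p,a(p,\rho))-H(p,-e),
\]
where $a(p,\rho)$ is a unit normal to $\Gamma$ at $p$ that depends continuously on $(p,\rho)$.
By Lemma~\ref{small-lemma} and Theorem~\ref{deformation-theorem},
\begin{equation}\label{collar-limit}
     \Phi_t(\hat S(p,\pm1))\to H(p,\eta_\pm(p))\quad\text{as $\eps\to0$},
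\end{equation}
uniformly in $p$ and $t$. In particular, $a(p,\pm1)$ is uniformly close to $\eta_\pm(p)$.
Rotating $a(p,\rho)$ about $\tau(p)$ through a small angle that is affine in $\rho$, we get a continuous unit normal field $b(p,\rho)$, uniformly close to $a$, with
\[
      b(p,\pm1)=\eta_\pm(p).
\]

Now define a model family $P$ on $\partial X$ by
\[
  P=
  \begin{cases}
     0&\text{on the outer face},\\
     P_\eps^\pm(x)&\text{on the top and bottom faces, off the collar},\\
     H(p,\eta_\pm(p))-H(p,-e)&\text{on the top and bottom faces, in the collar},\\
     H(p,b(p,\rho))-H(p,-e)&\text{on the inner face}.
  \end{cases}
\]
The definitions agree where they overlap. So $P$ is a continuous family of cycles, each with mass at most $\pi$.

\begin{claim}\label{model-claim}
If $R$ is large enough and $\eps$ is small enough, then $T$ is admissible, and its degree is the degree of $[F]\circ P$.
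\end{claim}

\begin{proof}[Proof of Claim~\ref{model-claim}]
On the outer face, $\mass T\le L(x)/2$, which tends to $0$ as $R\to\infty$.
On the inner face, $\mass T\le\pi$. On the top and bottom faces, $\mass T\le\pi+o(1)$ by Lemma~\ref{small-lemma}
and Theorem~\ref{deformation-theorem}\eqref{mass-item}. Thus $T$ is admissible.

By Lemma~\ref{small-lemma} and~\eqref{collar-limit}, the distance from $T$ to $P$ tends to $0$ uniformly on $\partial X$ as $R\to\infty$ and $\eps\to0$.
The map $[F]$ is uniformly continuous on the compact space of cycles of mass at most $\pi+\delta$.
Hence $[F]\circ T$ and $[F]\circ P$ are uniformly close, and therefore homotopic.
\end{proof}

Let $N$ be the set of points of $\partial X$ at which $\Omega(P)$ has half the volume of $\BB$.
By~\eqref{isoperimetric}, these are the points at which $\Omega(P)$ is a half-ball. From the definition of $P$, we see that $N$ consists of
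\begin{enumerate}[\upshape (i)]
\item a copy of $M_+$ in the top face and a copy of $M_-$ in the bottom face, with boundaries $\{(p,\eta_\pm(p))\}\subset\partial U$,
\item\label{collar-piece} the sets $\{e=\eta_\pm(p)\}$ in the collars of those faces, and
\item\label{inner-piece} the set $\{e=b(p,\rho)\}$ in the inner face.
\end{enumerate}
The pieces~\eqref{collar-piece} and~\eqref{inner-piece} together form a copy $C$ of $\Gamma\times[0,1]$ that joins $\partial M_+$ to $\partial M_-$.
Thus $N$ is a closed, bicollared surface in $\partial X$. At each point of $N$, the cycle $P$ is an oriented equatorial disk. Let
\[
       \nu:N\to\Ss^2
\]
be its unit normal. On $M_\pm$, this is the Gauss map. On $C$, it is perpendicular to $\tau(p)$.

Near $N$, we can choose $\Omega(P)$ continuously so that it is $\{y\cdot\nu<0\}$ on $N$.
With that choice, $F_0$ changes sign across $N$. On $M_\pm$, it becomes positive when $x$ moves in the direction $-\nu$.
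On $C$, the set $\Omega(P)$ is a wedge whose angle passes through $\pi$ as $e$ rotates.
Orient $N$ as the boundary of the side on which $F_0>0$. The top and bottom faces inherit opposite orientations from $X$.
So, after reversing the orientation of $X$ if necessary, the orientation of $N$ agrees with that of $M_+$ and is opposite to that of $M_-$.

\begin{claim}\label{degree-claim}
The degree of $[F]\circ P$ is $\pm2\deg\nu$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{degree-claim}]
As in the proof of Theorem~\ref{existence-theorem}, pass to the double cover $Z$ of $\partial X$ on which $\Omega(P)$ is single-valued.
The degree in question is that of $F/|F|:Z\to\Ss^3$. That equals the degree with which the boundary of $\{F_0\ge0\}$ is mapped to the equator.
This boundary consists of two copies of $N$. On the first, $\Omega=\{y\cdot\nu<0\}$, the orientation is the one we chose, and the map is $-\nu$.
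On the second, $\Omega$ is the complement, the orientation is reversed, and the map is $\nu$. Each copy contributes $-\deg\nu$.
\end{proof}

Finally, $2\deg\nu$ is the Euler number of the plane bundle $\nu^*T\Ss^2$ over $N$.
Over $C$, that bundle has the nowhere vanishing section $\tau(p)$.
Over $M_\pm$, it is the tangent bundle, and $\tau$ is tangent to the boundary.
By the Poincar\'e--Hopf theorem, a generic extension of $\tau$ to $M_\pm$ has zeros of total index $\chi(M_\pm)$.
Taking the orientation of $N$ into account, we get
\[
       2\deg\nu=\chi(M_+)-\chi(M_-).
\]
Together with Claims~\ref{model-claim} and~\ref{degree-claim}, this proves the theorem.
\end{proof}

\section{The Vision Number Theorem}

\begin{theorem}\label{vision-theorem}
Suppose that a link $\Gamma$ in $\RR^3$ bounds an orientable minimal surface $M$ that is not a union of disks.
Then the unit ball contains a connected, non-flat, embedded, free boundary minimal surface $\Sigma$, of genus $0$ and index $4$, such that
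\[
       \area(\Sigma)\le\pi\vis(\Gamma).
\]
\end{theorem}

\begin{proof}
The critical catenoid has index $4$ (see~\cite{devyver,tran}) and area less than $2\pi$, so we may assume that $\vis(\Gamma)<2$.

Orient $M$, and let $M_+=M$. Span each of the $k$ components of $\Gamma$ by a Douglas--Rad\'o disk, and let $M_-$ be the union of these disks,
oriented so that $\partial M_-=\partial M_+$. By Corollary~\ref{embedded-corollary}, $M_+$ and $M_-$ are each smoothly embedded.

Every component of $M_+$ has nonempty boundary, so there are at most $k$ components.
Each has Euler characteristic at most $1$, and at least one is not a disk. Thus
\[
      \chi(M_+)<k=\chi(M_-).
\]
By Theorems~\ref{family-theorem} and~\ref{existence-theorem}, there is a connected, non-flat, embedded, free boundary minimal surface
with area at most $\pi\vis(\Gamma)$ and index at most $4$. By Proposition~\ref{index-proposition}, it has index $4$ and genus $0$.
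\end{proof}

\begin{corollary}\label{pi-over-two}
If $\vis(\Gamma)<\pi/2$, then every orientable minimal surface bounded by $\Gamma$ is a union of disjoint embedded disks.
In particular, an orientable minimal surface bounded by a smooth simple closed curve of total curvature less than $\pi^2$ is a disk.
\end{corollary}

\begin{proof}
By Corollary~\ref{embedded-corollary} and Theorem~\ref{vision-theorem}, it is enough to show that a surface $\Sigma$ as in that theorem has area at least $\pi^2/2$.
We double $\Sigma$ by reflecting in the unit sphere (compare~\cite{volkmann}).

By Proposition~\ref{index-proposition}, $0\notin\Sigma$. Let $\Sigma^*$ be the image of $\Sigma$ under $y\mapsto y/|y|^2$.
Since $\Sigma$ meets the sphere orthogonally, $\Sigma\cup\Sigma^*$ is a closed, embedded $C^{1,1}$ surface.
By Nitsche's theorem~\cite{nitsche}, $\Sigma$ is not a disk, so $\Sigma\cup\Sigma^*$ has positive genus.

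Let $\mathcal H$ denote the average of the principal curvatures. It vanishes on $\Sigma$. At the point of $\Sigma^*$ corresponding to $y$,
it is $\pm2y\cdot\nu$, and the area element there is $|y|^{-4}$ times that of $\Sigma$. Hence
\[
   \int_{\Sigma\cup\Sigma^*}\mathcal H^2=\int_\Sigma\frac{4(y\cdot\nu)^2}{|y|^4}
   =2\int_\Sigma\Delta\log|y|=2\length(\partial\Sigma)=4\area(\Sigma).
\]
By the theorem of Marques and Neves~\cite[Theorem~A]{MN}, every smooth, closed, embedded surface of positive genus in $\RR^3$ has $\int\mathcal H^2\ge2\pi^2$.
By approximation in $C^1\cap W^{2,2}$, the same is true of $\Sigma\cup\Sigma^*$.
\end{proof}

\section{The Critical Catenoid}

Let $t_0$ be the positive solution of $t\tanh t=1$. Note that $t_0<1.2$.
The critical catenoid $K$ is bounded by two coaxial circles of radius $1/t_0$ in the unit sphere. Its area is half the length of its boundary, namely $2\pi/t_0$.

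\begin{proposition}\label{catenoid-proposition}
$\vis(\partial K)=2/t_0$. Thus $\area(K)=\pi\vis(\partial K)$.
\end{proposition}

\begin{proof}
Since $L(0)=4\pi/t_0$, we must show that $L(x)\le L(0)$ for all $x\notin\partial K$. We take the axis to be vertical.

Consider a horizontal circle of radius $\varrho$ whose center is $x+(d,0,h)$. Let $v$ be a standard Gaussian vector in $\RR^3$.
By Crofton's formula, the length of the radial projection of the circle from $x$ is $2\pi$ times the probability that the plane $x+v^\perp$ meets the circle,
that is, the probability that
\[
       |hv_3+dv_1|\le\varrho\,(v_1^2+v_2^2)^{1/2}.
\]
For fixed $v_1$ and $v_2$, this asks that the centered Gaussian $hv_3$ lie in an interval of given length, which is most likely when the interval is centered.
So the probability is greatest when $d=0$. Hence we may assume that $x$ is on the axis.

Now rescale so that the circles have radius $1$. They are then at heights $\pm z$, where $z^2=t_0^2-1<1/2$. If $x$ is at height $h$, then
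\[
    \frac{L(x)}{2\pi}=A^{-1/2}+B^{-1/2},\qquad A=1+(z-h)^2,\quad B=1+(z+h)^2.
\]
Let $c=1+z^2$ and $s=h^2/c$. Then $A+B=2c(1+s)$. Since $1-z^2\ge c/3$,
\[
     AB=c^2+2(1-z^2)h^2+h^4\ge c^2Q,\qquad\text{where $Q=1+\tfrac23s+s^2$}.
\]
Also,
\[
     1+s+\sqrt Q\le1+s+\tfrac12(1+Q)\le2Q.
\]
Therefore
\[
    \left(\frac{L(x)}{2\pi}\right)^2=\frac{A+B}{AB}+\frac2{\sqrt{AB}}\le\frac2c\cdot\frac{1+s+\sqrt Q}Q\le\frac4c=\frac4{t_0^2}.
\qedhere
\]
\end{proof}

\begin{corollary}\label{dichotomy}
We have $\pi/2\le\Theta\le2/t_0$. If $\Theta<2/t_0$, then the unit ball contains an embedded free boundary minimal surface of genus $0$ and index $4$
that has at least three boundary components and less area than the critical catenoid.
\end{corollary}

\begin{proof}
The inequalities follow from Corollary~\ref{pi-over-two} and Proposition~\ref{catenoid-proposition}.
If $\Theta<2/t_0$, then Theorem~\ref{vision-theorem} gives a surface $\Sigma$ with $\area(\Sigma)<\area(K)$.
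It is not a disk by~\cite{nitsche}, and it is not an annulus by~\cite[Corollary~7.3]{devyver} or~\cite[Corollary~3.11]{tran}.
\end{proof}

\appendix

\section{Results from Min-Max Theory}\label{minmax-appendix}

A family of finite perimeter sets in $\BB$ is {\bf $\mathbf F$-continuous} if the sets vary continuously in $L^1$ and their boundaries in $\BB$
vary continuously as varifolds. In this appendix, $Y$ is a finite cubical complex of dimension $k$ and $Z$ is a subcomplex.
Every compact smooth manifold, together with its boundary, is homeomorphic to such a pair.

The first result combines the discretization and interpolation theorems of Marques and Neves~\cite[Theorems~13.1 and~14.1]{MN},
in their versions for relative cycles; see~\cite[\S4]{LZ} and~\cite[\S2]{LMN}.
(Statements about mod $2$ cycles carry over to sets, because the space of sets is a double cover of the space of cycles.)

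\begin{theorem}\label{interpolation}
Let $\Omega(\cdot)$ be an $L^1$-continuous family of sets on $Y$ with bounded perimeter. Suppose that the perimeter of $\Omega(z)$ in $\BB(y,\sigma)$ tends to $0$
as $\sigma\to0$, uniformly in $y$ and $z$. Then for every $\lambda>0$, there is an $\mathbf F$-continuous family $\Omega'(\cdot)$ such that, for all $z$,
the $L^1$ distance from $\Omega'(z)$ to $\Omega(z)$ is less than $\lambda$ and
\[
     \Per(\Omega'(z))\le\lambda+\sup\{\Per(\Omega(z')):\dist(z,z')<\lambda\}.
\]
\end{theorem}

Now let $\Omega(\cdot)$ be $\mathbf F$-continuous. Its {\bf $(Y,Z)$-homotopy class} consists of the sequences of $\mathbf F$-continuous families $\Omega^i$
that are joined to $\Omega$ by $L^1$-continuous homotopies whose $\mathbf F$-distance from $\Omega$ tends to $0$ uniformly on $Z$.
The {\bf width} of the class for a metric $g$ is
\[
      \mathbf L=\inf_{\{\Omega^i\}}\ \limsup_{i\to\infty}\ \max_{z\in Y}\Per_g(\Omega^i(z)).
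\]

\begin{theorem}[{\cite[Theorem~1.2 and \S\S3--4]{SWZ}}]\label{minmax}
The following holds for a $C^\infty$-generic metric $g$ on $\overline\BB$. If $\mathbf L>\max_{z\in Z}\Per_g(\Omega(z))$,
then there is a smooth, properly embedded, free boundary $g$-minimal surface, possibly disconnected, with area $\mathbf L$ and index at most $k$.
\end{theorem}

\begin{theorem}[\cite{ACS,GWZ}]\label{compactness}
Suppose that metrics $g_j$ on $\overline\BB$ converge smoothly to the Euclidean metric. Let $\Sigma_j$ be properly embedded, free boundary $g_j$-minimal surfaces
with bounded area and with index at most $k$. Then a subsequence converges as varifolds to a smooth, properly embedded, free boundary minimal surface
with integer multiplicities. The limit surface has index at most $k$.
\end{theorem}

\section{Surfaces of Index Four}

The following proposition is due to Devyver~\cite{devyver} and Tran~\cite{tran}. We include a proof because it is short.

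\begin{proposition}\label{index-proposition}
Let $\Sigma$ be a connected, non-flat, embedded, free boundary minimal surface in the unit ball with index at most $4$.
Then $\Sigma$ has index $4$ and genus $0$, and it does not contain the origin.
\end{proposition}

\begin{proof}
The second variation of area is
\[
     I(\phi,\phi)=\int_\Sigma\bigl(|\nabla\phi|^2-|A|^2\phi^2\bigr)-\int_{\partial\Sigma}\phi^2,
\]
where $A$ is the second fundamental form. The function $\phi=a_0+a\cdot y$ is harmonic on $\Sigma$, with conormal derivative $a\cdot y$. Hence
$\int_{\partial\Sigma}a\cdot y=0$ and
\[
     I(\phi,\phi)=-\int_\Sigma|A|^2\phi^2-a_0^2\length(\partial\Sigma).
\]
This is negative unless $(a_0,a)=0$, so the index is exactly $4$.

The function $w=y\cdot\nu$ satisfies $\Delta w+|A|^2w=0$ and vanishes on $\partial\Sigma$. It is not identically zero, since $\Sigma$ is not a cone.
Suppose that $w$ changes sign. Then the first Dirichlet eigenfunction $\psi$ of $\Delta+|A|^2$ has $I(\psi,\psi)<0$.
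The functions $a\cdot\nu$ satisfy the same equation as $w$, and by~\cite[Theorem~3.1]{FS2},
\[
     I(a\cdot\nu,a\cdot\nu)=-2\int_\Sigma(a\cdot\nu)^2.
\]
Any solution of that equation is $I$-orthogonal to any function that vanishes on $\partial\Sigma$.
So $I$ is negative definite on the $4$-dimensional span of $\psi$ and the functions $a\cdot\nu$.
Moreover, $w$ is $I$-orthogonal to that span, and $I(w,w)=0$.
Since the index is $4$, $I$ is nonnegative on the orthogonal complement of the span, and thus $w$ is in the kernel of $I$.
Then $w$ and its conormal derivative both vanish on $\partial\Sigma$, so $w\equiv0$ by unique continuation, a contradiction.

Thus we can assume that $w\ge0$. By the strong maximum principle, $w>0$ in the interior, so $0\notin\Sigma$.
Now $\Sigma$ separates the ball, and a ray from the origin can cross it only from the side behind $\nu$ to the side in front.
Hence each ray meets the interior of $\Sigma$ at most once, and radial projection embeds the interior of $\Sigma$ in $\Ss^2$.
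\end{proof}

\end{document}
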